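\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\mc}{\mathcal}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\eps}{\epsilon}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Multicast Sessions over the Broadcast Erasure Channel
with Feedback: Capacity for Groups of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a broadcast erasure channel with ACK/NACK feedback in which
each message is destined for a group of users. For two sessions whose
groups have independent erasures, we determine the capacity region for
all group sizes and erasure probabilities. It equals the region of the
two-user channel formed by the weakest member of each group, so the
whole unicast gain of feedback survives in arbitrarily large groups.
This was previously known for groups of two users with iid erasures.
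The algorithm keeps virtual queues indexed by reception histories, and
lets each user remove interference after the fact using packets sent for
the other group. We also find the capacity region when some users want
both messages. For any number of sessions with iid erasures, we give a
second algorithm that attains at least $11/14$ of the outer bound. At
equal rates, its relative gap vanishes as the number of sessions grows,
uniformly in the erasure probability and the group sizes. The results
assume public feedback; with private feedback, the relative rate loss
vanishes as the packet length grows.
\end{abstract}

\section{Introduction}

The broadcast packet erasure channel is the special case of the
broadcast channel \cite{Cover} in which each user either gets the
transmitted packet or gets nothing. It is a basic model for a wireless
downlink. Without feedback, independent sessions can do no better than
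timesharing \cite{DH}. With ACK/NACK feedback, the transmitter learns
what each user has overheard and can serve several sessions in one slot.

For unicast traffic, the two-user capacity region was found in
\cite{GT}. Gatzianas, Georgiadis and Tassiulas \cite{GGT} and,
independently, Wang \cite{Wang} gave an outer bound for any number of
users. They showed that it is tight for three users and for symmetric
channels. The key idea of \cite{GGT} is to sort transmitted packets into
virtual queues according to the users that received them, and then to
send linear combinations of a whole queue. Such a combination is a
\emph{token} for every user in the queue's index set: that user can
remove from it everything belonging to other sessions.

Much less is known when each session is a multicast, as when several
video streams share a downlink. Some examples with degraded message sets
were solved in \cite{GSF}. Onaran, Gatzianas and Fragouli \cite{OGF}
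posed the problem of two sessions destined for disjoint groups. They
found the capacity for groups of two users with iid erasures, and gave
an algorithm that improves on timesharing for larger groups. They also
showed that no code does essentially better than timesharing if the
group size grows fast enough relative to the blocklength. To our
knowledge, the capacity for larger fixed groups has remained open. The
difficulty is that a packet is rarely overheard by all members of a
large group, so tokens for a whole group are scarce.

A related question arises in coded caching \cite{MN}, where users may
request the same file. Yu, Maddah-Ali and Avestimehr \cite{YMA} showed
how to omit the transmissions that such requests make redundant. Their
decoder relies on a noiseless link, on which every user gets every
transmitted packet.

This paper solves the two-session problem for groups of any size, with
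unequal erasure probabilities and arbitrary correlation inside each
group. It also solves the version with overlapping groups. We use the
virtual queues of \cite{GGT} with two changes. A queue is indexed by a
whole history of reception sets of the \emph{other} group. In addition,
packets of the two sessions are added together without waiting for them
to become tokens. The later combinations of a queue repair the losses of
the intended group and, at the same time, give each member of the other
group the interference it needs to cancel. For three or more sessions we
obtain close bounds, but not the exact region.

Several ingredients have precedents. Compressing the packets received by
exactly the same set of users is the basis of the group key agreement
scheme in \cite{JMFD}. Sending a sum first and resolving it later
appears in the work of Maddah-Ali and Tse \cite{MAT} on outdated channel
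knowledge. Our second algorithm combines a round-by-round form of the
queue updates in \cite{GGT} with a merging step modeled on \cite{MN}.

Section~\ref{model} gives the model and Section~\ref{outer} the outer
bound. The two-session algorithm is described in Section~\ref{codes} and
shown to achieve capacity in Section~\ref{perf}, which also treats
private feedback. Section~\ref{overlap} covers overlapping groups,
Section~\ref{many} covers more sessions, and Section~\ref{concl}
concludes. The longer proofs are in the Appendices.

\section{System model and definitions}\label{model}

In slot $t$ the transmitter sends one $L$-bit packet $X_t\in\F$, where
$q=2^L$, to a set $\mc N$ of $N$ users. The users in the
\emph{reception set} $\mc Z_t\subseteq\mc N$ observe $X_t$, and the
others observe an erasure symbol. The sets $\mc Z_t$ are iid copies of a
random set $\mc Z$ and are independent of the messages.

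There are $K$ sessions, with independent messages $W_k$ uniform on
$\F^{m_k}$. Except in Section~\ref{overlap}, $\mc N$ is partitioned into
nonempty groups $\mc G_1,\ldots,\mc G_K$, and every user in $\mc G_k$
wants $W_k$. We assume throughout that the sets $\mc Z\cap\mc G_k$ are
mutually independent. Erasures inside a group may be correlated. We
write
\[
\eps_k=\max_{i\in\mc G_k}\Pr(i\notin\mc Z)
\]
and assume $0<\eps_k<1$.

In a code of length $n$, $X_t$ is a function of the messages and of
$\mc Z^{t-1}=(\mc Z_1,\ldots,\mc Z_{t-1})$. Under \emph{public}
feedback, each user decodes from its own outputs and $\mc Z^n$. Under
\emph{private} feedback, it has only its own outputs. A rate vector
$(R_k)$, in packets per slot, is achievable if there are codes with
$m_k=\lceil nR_k\rceil$ for which the probability that some user errs
tends to zero. The capacity region $\mc C$ is the closure of the set of
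rates achievable under public feedback. The user set is fixed as
$n\to\infty$.

Our codes use randomness shared by all terminals. This randomness can be
fixed to a value whose error probability is at most the average, so it
is not an extra resource. One use of it is to let the better users
ignore some of their receptions, by independent coin tosses known to
everyone. In all achievability proofs we may therefore assume that
\emph{every user in $\mc G_k$ has erasure probability exactly $\eps_k$}.

A \emph{random matrix} has independent uniform entries in $\F$. Distinct
random matrices are independent of each other and of the erasures. If
the number of columns depends on the erasures, we take the first columns
of a larger matrix drawn in advance. ``With high probability'' (whp)
refers to the limit of long messages with all other parameters fixed,
and limits of random quantities are in probability. The only algebraic
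fact we need is the following standard one.

\begin{lemma}\label{rank}
Let $A$ be a random $b\times s$ matrix, $C$ a fixed $r\times b$ matrix
of rank $r$, and $U$ a fixed set of $u$ column indices of $A$.
\begin{enumerate}
\item With probability at least $1-q^{r-s}$, $CA$ has rank $r$.
\item With probability at least $1-q^{u-r}$, every
$\mathbf x\in\F^s$ is determined by $CA\mathbf x$ and its entries
outside $U$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The matrix $CA$ is uniform on $\F^{r\times s}$. A given nonzero row
vector is in its left kernel with probability $q^{-s}$. A given nonzero
vector supported on $U$ is in its right kernel with probability
$q^{-r}$. Both statements follow from the union bound.
\end{IEEEproof}

\section{Capacity outer bound}\label{outer}

The bound of \cite{GGT,Wang} applies to any subset of the users. We
state it in the form needed here, and include its short proof to cover
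public feedback and users with several demands.

\begin{lemma}\label{bound}
Let $i_1,\ldots,i_s$ be distinct users. Let $e_a$ be the probability
that $i_1,\ldots,i_a$ all erase a packet, and let $\bar R_a$ be the
total rate of the messages wanted by $i_a$ and by none of
$i_1,\ldots,i_{a-1}$. Every rate vector in $\mc C$ satisfies
\[
\sum_{a=1}^s\frac{\bar R_a}{1-e_a}\le 1 .
\]
\end{lemma}
\begin{IEEEproof}
Take entropies to base $q$. Let $V_a$ be the messages wanted by
$i_1,\ldots,i_a$, and let $Y_a^t$ be the outputs of these users up to
slot $t$; both are empty for $a=0$. Put
$h_{a,t}=H(X_t|V_a,Y_a^{t-1},\mc Z^{t-1})$. Present and future reception
sets are independent of the messages and the past. Hence, for any set
$V$ of messages,
\[
H(Y_a^n|V,\mc Z^n)=(1-e_a)\sum_{t=1}^n
H(X_t|V,Y_a^{t-1},\mc Z^{t-1}).
\]
By Fano's inequality, and since conditioning reduces entropy,
\[
n\bar R_a-o(n)\le H(Y_a^n|V_{a-1},\mc Z^n)-H(Y_a^n|V_a,\mc Z^n)
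\le(1-e_a)\sum_{t=1}^n(h_{a-1,t}-h_{a,t}).
\]
Divide by $1-e_a$, sum over $a$, and use $h_{0,t}-h_{s,t}\le1$.
\end{IEEEproof}

\section{A class of codes for two sessions}\label{codes}

\subsection{The idea of the algorithm}

Suppose that some packets of session 1 have been sent once. Sort them
into queues according to the exact subset of $\mc G_2$ that received
them. The two groups see such a queue differently. Each user in
$\mc G_1$ has missed about a fraction $\eps_1$ of it, so slightly more
than that fraction of random combinations repairs the queue for all of
$\mc G_1$. Each user in $\mc G_2$ has received either all of its slots
or none.

Now suppose that some packets in the queue had been added to packets of
session 2. A user $j\in\mc G_2$ that missed the queue has nothing to
cancel. If $j$ received the queue, it knows the packets that were sent
alone and needs the rest. Every repair packet it overhears is an
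equation in exactly these unknowns.

The repair packets suffer erasures too, so we treat them in the same
way, recursively. We never combine descendants of different queues.
Thus even a repair packet that $j$ missed is of some use to $j$, because
its descendants are still equations on the original queue.

\subsection{Description of algorithm \texttt{MCODE1}}\label{descr}

The algorithm builds one \emph{stream} of packets for each session and
interleaves the two streams. We describe a stream for a message of $m$
packets, an intended group $\mc G$ with erasure probability $\eps$, and
an overhearing group $\mc H$ with erasure probability $\delta$. For
session 1, $(\mc G,\mc H)=(\mc G_1,\mc G_2)$; for session 2 the roles
are exchanged. The parameters are a depth $D\ge1$ and a number
$\beta\in(\eps,1)$.

\subsubsection{Initialization}
For $T\subseteq\mc H$, let $p(T)=\Pr(\mc Z\cap\mc H=T)$. Only sets with
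$p(T)>0$ are considered; the empty set is allowed. A \emph{history} of
level $\ell\le D$ is a sequence $v=(T_1,\ldots,T_\ell)$ of such sets. We
write $|v|=\ell$ and $p(v)=\prod_a p(T_a)$, and denote by $vT$ the
history $v$ followed by $T$. Each history has a \emph{batch}
$\mathbf x_v$ of
\[
m_v=\lceil m\beta^{|v|}p(v)\rceil
\]
packets. The batch of the empty history is the message. Each nonempty
history $w$ also has a virtual queue $Q_w$, initially empty.

In each batch of level $\ell<D$, the first
$\lfloor\theta_\ell m_v\rfloor$ positions are \emph{marked}, where
\begin{equation}\label{theta}
\theta_\ell=\eps(1-\delta)\sum_{a=0}^{D-\ell-2}(\eps\delta)^a
\le\theta,\qquad
\theta=\frac{\eps(1-\delta)}{1-\eps\delta}<1 .
\end{equation}
In particular, $\theta_{D-1}=0$.

\subsubsection{Encoding and feedback-based actions}
The stream lists the packets of all batches of levels
$0,1,\ldots,D-1$, level by level. Each packet is sent once. When a
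packet of $\mathbf x_v$ is sent in a slot $t$ with
$\mc Z_t\cap\mc H=T$, it is stored in $Q_{vT}$. Only the stream's own
packet is stored, even if the slot carried a sum. Once all of
$\mathbf x_v$ has been sent, the transmitter forms, for each $T$,
\begin{equation}\label{child}
\mathbf x_{vT}=A_{vT}\,\mathbf y_{vT},
\end{equation}
where $\mathbf y_{vT}$ is the vector of packets in $Q_{vT}$ and $A_{vT}$
is a random $m_{vT}\times|Q_{vT}|$ matrix.

\subsubsection{Termination}
For each $v$ of level $D$, the stream contains a \emph{closing block} of
$\lceil m_v/(1-\beta)\rceil$ random combinations of $\mathbf x_v$. The
closing blocks come last and are unmarked.

\subsubsection{Interleaving and decoding}
As long as both streams have a marked packet left, the transmitter sends
the unmarked packets preceding the next mark of stream 1, then those
preceding the next mark of stream 2, and then the \emph{sum} of the two
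marked packets. Afterwards it sends all remaining packets one at a time.
The order inside each stream is preserved, so \eqref{child} uses only
past feedback. The assignment of stream positions to slots does not
depend on the erasures.

Each user first computes the other stream's packet in every sum that it
received, and subtracts it. It then decodes its own stream. Both steps
proceed from level $D$ down to level $0$.

\subsection{Properties and correctness of \texttt{MCODE1}}

There are finitely many histories, and the slots of each batch are fixed
in advance. For $|v|=\ell<D$, the law of large numbers gives
\begin{equation}\label{lln}
\frac{|Q_{vT}|}{m}\to\beta^\ell p(vT)>0,\qquad
\frac{m_{vT}}{|Q_{vT}|}\to\beta,\qquad
\frac{\#\{\text{marked packets in }Q_{vT}\}}{|Q_{vT}|}\to\theta_\ell .
\end{equation}
The next two lemmas, proved in Appendices~\ref{appA} and \ref{appB},
justify the two decoding steps.

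\begin{lemma}\label{cancel}
Let $j\in\mc H$ know the unmarked packets of the stream that were sent
in slots it received. Then whp $j$ can compute every marked packet of
the stream that was sent in a slot it received. This remains true if the
$\theta_\ell$ are replaced by smaller nonnegative numbers.
\end{lemma}

\begin{lemma}\label{decode}
Let a user know a set of packets of the stream, whose positions are
independent of the stream's random matrices. Suppose that the limiting
fraction it knows of every queue is at least $1-\eps$. If the same holds
for every closing block, or if the user is given all batches of level
$D$, then it recovers the message whp.
\end{lemma}

Unmarked packets are sent alone, so Lemma~\ref{cancel} applies to every
user and the stream that it overhears. After cancellation, a user
$i\in\mc G$ has its own stream's packet from every slot of that stream
that it received. Its erasures are independent of $\mc Z\cap\mc H$, so
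it has a limiting fraction $1-\eps$ of every queue and every closing
block. By Lemma~\ref{decode} and a union bound over the users, all users
decode whp.

\subsection{An example}

Take $\eps_1=\eps_2=1/2$ and two messages of $m$ packets, and consider
the limit $\beta\downarrow1/2$, $D\to\infty$. A third of the packets are
marked. Let user $j$ have received a queue of $s$ packets of the other
session. It needs $s/3$ equations on this queue.

The queue produces $s/2$ repair packets, of which $j$ receives $s/4$.
Those that arrived inside sums have already been recovered, because
decoding runs backwards. The $s/4$ repair packets that $j$ missed
produce $s/8$ further packets, of which $j$ receives $s/16$. Continuing,
$j$ collects $s/4+s/16+\cdots=s/3$ equations, as required.

Each stream has $2m$ packets and $2m/3$ marks, so the algorithm takes
$10m/3$ slots. The sum rate is $3/5$ for groups of any size, against
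$1/2$ for timesharing.

\section{Performance analysis for \texttt{MCODE1}}\label{perf}

\begin{theorem}\label{two}
For two sessions and disjoint groups of any sizes, $\mc C$ is the set of
nonnegative rate pairs satisfying
\begin{equation}\label{region}
\frac{R_1}{1-\eps_1}+\frac{R_2}{1-\eps_1\eps_2}\le1,\qquad
\frac{R_1}{1-\eps_1\eps_2}+\frac{R_2}{1-\eps_2}\le1 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
For the converse, apply Lemma~\ref{bound} to the weakest user of each
group, in both orders.

For achievability, consider one stream. As $m\to\infty$, its length
divided by $m$ tends to
\[
\sum_{\ell<D}\beta^\ell+\frac{\beta^D}{1-\beta}=\frac1{1-\beta},
\]
and its number of marks divided by $m$ tends to
$\sum_{\ell<D}\beta^\ell\theta_\ell$. Let $\beta\downarrow\eps$ and then
$D\to\infty$. By monotone convergence, these two quantities tend to
\begin{equation}\label{lengths}
\frac1{1-\eps}\qquad\text{and}\qquad
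\frac{\theta}{1-\eps}=\frac1{1-\eps}-\frac1{1-\eps\delta}.
\end{equation}

Put $\sigma_k=1/(1-\eps_k)-1/(1-\eps_1\eps_2)$ and
$m_k=\lceil nR_k\rceil$, with $R_1,R_2>0$. Each transmitted sum saves
one slot. The number of slots divided by $n$ can therefore be made
arbitrarily close to
\[
\frac{R_1}{1-\eps_1}+\frac{R_2}{1-\eps_2}
-\min\{R_1\sigma_1,R_2\sigma_2\}.
\]
This is the larger of the two left sides in \eqref{region}. If both
inequalities are strict, we can fix the parameters so that the algorithm
fits in $n$ slots for all large $n$. All users decode whp by
Section~\ref{codes}, and taking the closure completes the proof.
\end{IEEEproof}

The group sizes affect only the blocklength. A stream has up to
$2^{D|\mc H|}$ queues at its last level, and the analysis needs each of
them to be long. Theorem~\ref{two} is therefore consistent with the
negative result of \cite{OGF}, where the groups grow with the
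blocklength.

\subsection{Overhead for private feedback}

As in \cite{GGT}, public feedback can be replaced by a log sent at the
end. The sets $\mc Z^n$ fit in $\lceil nN/L\rceil$ packets. Let
$\eps_{\max}$ be the largest erasure probability of any user. By
Lemma~\ref{rank}, random combinations deliver these packets to all users
at any rate below $1-\eps_{\max}$, and a user needs only its own
erasures to decode them. Each user then runs its public-feedback
decoder. Hence the private-feedback capacity region lies between
\[
\Bigl(1+\frac{N}{L(1-\eps_{\max})}\Bigr)^{-1}\mc C
\qquad\text{and}\qquad\mc C .
\]
The factor tends to one as $L\to\infty$. The same argument applies in
the next two sections.

\section{Achieving capacity for overlapping groups}\label{overlap}

We now allow any demands for two messages. The users in $\mc G_1$ want
only $W_1$, those in $\mc G_2$ want only $W_2$, and those in a nonempty
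set $\mc G_0$ want both. The three sets $\mc Z\cap\mc G_k$ are
independent, and $\eps_0\in(0,1)$ is defined like $\eps_1,\eps_2$. If
$\mc G_k$ is empty we put $\eps_k=0$, so degraded message sets are
included.

\begin{theorem}\label{both}
Let $\bar\eps_k=\max\{\eps_0,\eps_k\}$. The capacity region is the set
of nonnegative rate pairs satisfying
\begin{equation}\label{region2}
\frac{R_1+R_2}{1-\eps_0}\le1,\qquad
\frac{R_1}{1-\eps_1}+\frac{R_2}{1-\eps_1\bar\eps_2}\le1,\qquad
\frac{R_1}{1-\bar\eps_1\eps_2}+\frac{R_2}{1-\eps_2}\le1 .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{appC}. The main case is that of
$\mc G_0$ being stronger than both other groups. There we run many
copies of each stream and stagger the pairing of their marks, so that
$\mc G_0$ can decode the copies one at a time. This plays the role that
rate splitting plays in multiple access \cite{RU}.

\section{More than two sessions}\label{many}

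We return to disjoint groups. In this section $K\ge3$, the erasures of
all users are independent, and $\eps_1=\cdots=\eps_K=\eps$. Put
\[
t_K^*=\sum_{k=1}^K\frac1{1-\eps^k},\qquad H_K=\sum_{k=1}^K\frac1k .
\]

\begin{theorem}\label{general}
Number the sessions so that $R_1\ge\cdots\ge R_K\ge0$, and let
$\Lambda=\sum_kR_k/(1-\eps^k)$. For groups of any sizes, the condition
$\Lambda\le1$ is necessary for $(R_k)\in\mc C$, and the condition
\begin{equation}\label{inner}
\Lambda+\frac{\eps}{2(1-\eps)}R_3\le1
\end{equation}
is sufficient. The largest $R$ with $(R,\ldots,R)\in\mc C$ satisfies
\begin{equation}\label{sym}
t_K^*\le\frac1R\le t_K^*+\frac{\eps}{1-\eps}
\min\Bigl\{\frac12,\ \ln\frac1{1-\eps^K}\Bigr\}.
\end{equation}
\end{theorem}

Since $1-\eps^k\le k(1-\eps)$, we have $t_K^*\ge H_K/(1-\eps)$. The two
ends of \eqref{sym} thus have ratio at most $1+\eps/(2H_K)$. For fixed
$\eps$, their difference is exponentially small in $K$. Also
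$\Lambda\ge R_3t_3^*$, so the extra term in \eqref{inner} is at most
$3\Lambda/11$. This gives the factor $11/14$ stated in the abstract. For
ten sessions at equal rates and $\eps=1/2$, the best sum rate lies
between $0.861$ and $0.862$, whereas timesharing gives $0.5$.

\subsection{Description of algorithm \texttt{MCODE2}}

Each message has $m$ packets. The parameters are $\beta\in(\eps,1)$ and
integers $D\ge d\ge1$. For $\ell\ge1$ and $S\subseteq\mc N$, put
\[
\pi_\ell(S)=(1-\eps^\ell)^{|S|}\eps^{\ell(N-|S|)},\qquad
\lambda_\ell=\frac{\beta}{\eps}\cdot\frac{\beta^\ell}{1-\eps^\ell}.
\]
Thus $\pi_\ell$ is the law of the union of $\ell$ independent reception
sets.

\subsubsection{Separate streams}
For each $k$, build the stream of Section~\ref{descr} with
$\mc G=\mc G_k$, $\mc H=\mc N\setminus\mc G_k$ and depth $d$. Send its
levels $0,\ldots,d-1$ one packet at a time, with no marks and no closing
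blocks. For $S'\subseteq\mc N\setminus\mc G_k$, let $\mathbf u_{k,S'}$
be the concatenation of the level-$d$ batches whose histories satisfy
$T_1\cup\cdots\cup T_d=S'$.

\subsubsection{Merging}
For $d\le\ell\le D$ and $S\subseteq\mc N$, there will be a batch
$\mathbf z_{\ell,S}$ of $\lceil m\lambda_\ell\pi_\ell(S)\rceil$ packets.
The first ones are
\begin{equation}\label{merge}
\mathbf z_{d,S}=\sum_{k=1}^KB_{k,S}\,\mathbf u_{k,S\setminus\mc G_k},
\end{equation}
where the $B_{k,S}$ are random matrices of the appropriate sizes.

\subsubsection{Feedback-based actions}
For $\ell=d,\ldots,D-1$, send every packet of level $\ell$ once. A
packet of $\mathbf z_{\ell,S}$ sent in slot $t$ is stored in the queue
$Q_{\ell+1,S\cup\mc Z_t}$. When the level is complete, form each
$\mathbf z_{\ell+1,S}$ from random combinations of the packets in
$Q_{\ell+1,S}$.

\subsubsection{Termination}
For each batch of level $D$, of size $b$ say, send
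$\lceil b/(1-\beta)\rceil$ random combinations of it.

\subsection{Correctness and performance of \texttt{MCODE2}}

The following lemmas are proved in Appendices~\ref{appD} and \ref{appE}.

\begin{lemma}\label{correct2}
Under \texttt{MCODE2}, all users decode whp. Consequently, for each
$d\ge1$, the vector with all rates equal to $1/t_K(d)$ is in $\mc C$,
where
\[
t_K(d)=K\sum_{\ell=0}^{d-1}\eps^\ell
+\sum_{\ell\ge d}\frac{\eps^\ell}{1-\eps^\ell}.
\]
\end{lemma}

\begin{lemma}\label{gap}
Let $d$ be the least integer with $K(1-\eps^d)\ge1$. Then $t_K(d)$ is at
most the right side of \eqref{sym}.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{general}]
Lemma~\ref{bound}, applied to the weakest user of each group, gives
$\Lambda\le1$ and the first inequality in \eqref{sym}.
Lemmas~\ref{correct2} and \ref{gap} give the second.

For \eqref{inner}, put $R_{K+1}=0$ and timeshare among $K$ codes. The
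$k$-th code carries rate $R_k-R_{k+1}$ for each of the sessions
$1,\ldots,k$. Per unit of this rate, the time needed is $t_1^*$ for
$k=1$ by Lemma~\ref{rank}, and $t_2^*$ for $k=2$ by Theorem~\ref{two}.
For $k\ge3$ it is at most $t_k^*+\eps/(2(1-\eps))$ by \eqref{sym}. Since
$\sum_k(R_k-R_{k+1})t_k^*=\Lambda$, the total time is at most the left
side of \eqref{inner}.
\end{IEEEproof}

\section{Conclusions}\label{concl}

We determined the feedback capacity region of the broadcast erasure
channel with two messages, any number of users and any demands, provided
that users with different demands have independent erasures. The region
depends only on the weakest user with each demand. The code sorts
packets by the reception history of the overhearing group, so that the
same packets repair erasures in one group and cancel interference in the
other.

For three or more sessions, we do not know whether the gap in
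Theorem~\ref{general} can be closed. Two other open questions are the
effect of correlation between groups, and whether a blocklength
polynomial in the number of users can approach capacity.

\appendices

\section{Proof of Lemma~\ref{cancel}}\label{appA}

Fix $j\in\mc H$. We define, by downward induction on the level, a matrix
$C_v$ that lists the combinations of $\mathbf x_v$ which $j$ will learn.
For $|v|=D$, $C_v$ has no rows. For $|v|<D$, the queues $Q_{vT}$
partition the positions of $\mathbf x_v$. With respect to this
partition, let $C_v$ be block diagonal, the block for $T$ being
\[
I_{|Q_{vT}|}\quad\text{if }j\in T,\qquad\qquad
C_{vT}A_{vT}\quad\text{if }j\notin T .
\]
The matrix $C_v$ depends only on the reception sets and on the matrices
$A_w$ for histories $w$ that strictly extend $v$. Hence, given the
reception sets, $C_{vT}$ is independent of $A_{vT}$.

The number $c_v$ of rows of $C_v$ depends only on the reception sets,
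and
\[
c_v=\sum_{T\ni j}|Q_{vT}|+\sum_{T\not\ni j}c_{vT}\qquad(|v|<D).
\]
We have $\sum_{T\ni j}p(T)=1-\delta$. By \eqref{lln} and induction,
$c_v/m\to r_\ell\beta^\ell p(v)$ for $|v|=\ell$, where $r_D=0$ and
$r_\ell=1-\delta+\delta\beta r_{\ell+1}$. Solving the recursion gives
\[
r_\ell=(1-\delta)\sum_{a=0}^{D-\ell-1}(\beta\delta)^a<1 .
\]
Comparing with \eqref{theta}, we obtain
\begin{equation}\label{slack}
\frac{c_{vT}}{|Q_{vT}|}\to\beta r_{\ell+1}<1\quad(\ell\le D-1),
\qquad\quad
\theta_\ell<\beta r_{\ell+1}\quad(\ell\le D-2).
\end{equation}

We show by downward induction that the following hold whp for every $v$
with $|v|<D$:
\begin{enumerate}
\item[(a)] $j$ can compute $\mathbf y_{vT}$ for every $T\ni j$;
\item[(b)] $j$ can compute $C_v\mathbf x_v$;
\item[(c)] $C_v$ has full row rank.
\end{enumerate}
At level $D-1$ there are no marks, and the blocks with $j\notin T$ have
no rows. All three statements are then immediate.

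Let $|v|=\ell\le D-2$ and assume the statements at level $\ell+1$. For
each $T$, user $j$ knows
\[
C_{vT}\mathbf x_{vT}=C_{vT}A_{vT}\mathbf y_{vT}.
\]
Condition on the reception sets and on $C_{vT}$, which whp has full row
rank. The matrix $A_{vT}$ is still uniform, so Lemma~\ref{rank} applies.

If $j\in T$, then $j$ received every slot of $Q_{vT}$ and knows the
unmarked entries of $\mathbf y_{vT}$. By \eqref{lln} and \eqref{slack},
whp $c_{vT}$ exceeds the number of marked entries by a positive multiple
of $m$. Part 2 of Lemma~\ref{rank} shows that $j$ recovers
$\mathbf y_{vT}$ whp. This proves (a).

If $j\notin T$, then $j$ already knows the corresponding block of
$C_v\mathbf x_v$, which together with (a) proves (b). By \eqref{slack},
whp $|Q_{vT}|$ exceeds $c_{vT}$ by a positive multiple of $m$. Part 1 of
Lemma~\ref{rank} shows that $C_{vT}A_{vT}$ has full row rank whp. This
proves (c).

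There are finitely many histories, so a union bound completes the
induction. Every marked packet sent in a slot received by $j$ lies in
some $Q_{vT}$ with $j\in T$, so (a) proves the lemma. Reducing the
$\theta_\ell$ only reduces the number of unknown entries.

\section{Proof of Lemma~\ref{decode}}\label{appB}

Condition on the reception sets and on the positions known to the user.
If the batches of level $D$ are not given, the user has at least
$m_v(1-\eps)/(1-\beta)-o(m)$ random combinations of each such batch
$\mathbf x_v$. Since $\beta>\eps$, Lemma~\ref{rank} shows that it
recovers $\mathbf x_v$ whp.

Suppose that the user knows all batches of level $\ell+1$, and let
$|v|=\ell$. It lacks at most $\eps|Q_{vT}|+o(m)$ entries of
$\mathbf y_{vT}$. By \eqref{child} and \eqref{lln}, it knows
$\beta|Q_{vT}|+o(m)$ random combinations of this vector.
Lemma~\ref{rank}, with $C$ the identity, shows that it recovers
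$\mathbf y_{vT}$ whp. These vectors together make up $\mathbf x_v$.
Induction down to level $0$ gives the message.

\section{Proof of Theorem~\ref{both}}\label{appC}

Lemma~\ref{bound}, applied to the weakest user of $\mc G_0$, gives the
first inequality in \eqref{region2}. For the second, apply it to the
weakest user of $\mc G_1$ followed by the weakest user of
$\mc G_0\cup\mc G_2$. If $\mc G_1$ is empty, the second inequality
follows from the first. The third is symmetric.

For achievability, let $R_1,R_2>0$ satisfy \eqref{region2} strictly, and
put $m_k=\lceil nR_k\rceil$. Up to exchanging the sessions, there are
three cases.

\emph{Case 1: $\eps_1,\eps_2\le\eps_0$.} Random combinations of both
messages let every user decode both, since $R_1+R_2<1-\eps_0$.

\emph{Case 2: $\eps_2\le\eps_0<\eps_1$.} Treat $\mc G_0\cup\mc G_2$ as
one group with erasure probability $\eps_0$. Build a stream for $W_2$
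with this intended group and with $\mc H=\mc G_1$. By \eqref{lengths},
suitable parameters make its length divided by $n$ arbitrarily close to
$R_2/(1-\eps_0)<1$, and its number of unmarked packets divided by $n$
arbitrarily close to $R_2/(1-\eps_0\eps_1)$. Send the stream, adding a
new random combination of $W_1$ to each marked packet. Fill the rest of
the $n$ slots with further random combinations of $W_1$.

A user in $\mc G_1$ cancels the marked packets by Lemma~\ref{cancel}. A
user in $\mc G_0\cup\mc G_2$ at first uses only the slots after the
stream. The numbers of combinations of $W_1$ that they obtain, divided
by $n$, are arbitrarily close to
\[
(1-\eps_1)\Bigl(1-\frac{R_2}{1-\eps_0\eps_1}\Bigr)
\qquad\text{and}\qquad 1-\eps_0-R_2,
\]
respectively. Both exceed $R_1$, so all users decode $W_1$ whp. The
users in $\mc G_0\cup\mc G_2$ then subtract its combinations and decode
$W_2$ by Lemma~\ref{decode}.

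\emph{Case 3: $\eps_0<\eps_1,\eps_2$.} With $\sigma_k$ as in the proof
of Theorem~\ref{two}, put
\[
w_k=R_k\Bigl(\frac1{1-\eps_k}-\frac1{1-\eps_0}\Bigr),\qquad
\alpha_k=\frac{w_k}{w_1+w_2},\qquad
\omega=\min\{R_1\sigma_1,\ R_2\sigma_2,\ w_1+w_2\}.
\]
Use the streams of \texttt{MCODE1} for $\mc G_1$ and $\mc G_2$, but
multiply the marking fractions of stream $k$ by
$\omega/(R_k\sigma_k)\le1$. By \eqref{theta} and \eqref{lengths}, the
marked fraction of each batch of stream $k$ is now at most
$\omega(1-\eps_k)/R_k$.

Run $J$ copies of each stream, with independent matrices and with $m_k$
message packets per copy. Denote them by $(k,s)$ for $1\le s\le J$.
Proceed in rounds for as long as all copies have marks left. In a round,
each copy first sends the unmarked packets preceding its next mark. The
$2J$ marked packets are then paired according to a new shared coin toss:
\begin{itemize}
\item with probability $\alpha_1$, $(1,s)$ is paired with $(2,s)$ for
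all $s$;
\item with probability $\alpha_2$, $(2,s)$ is paired with $(1,s+1)$ for
$s<J$, and the two remaining packets are sent alone.
\end{itemize}
Each pair is sent as a sum, and $J+1$ slots are allotted to the marked
packets in either case. After the last round, all remaining packets are
sent alone.

The schedule is independent of the erasures and the matrices. Hence the
users in $\mc G_1$ and $\mc G_2$ decode as in Section~\ref{codes}. A
user in $\mc G_0$ decodes the copies in the order
$(1,1),(2,1),(1,2),(2,2),\ldots$. For copy $(k,s)$, it uses every
received packet that was not paired with a later copy. Each marked
packet is paired with a later copy with probability at most $\alpha_k$,
independently over rounds. The user's erasures, the coin tosses and the
erasures that determine the queues are independent. In every queue and
closing block, the limiting usable fraction is therefore at least
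\[
(1-\eps_0)\Bigl(1-\frac{\alpha_k\omega(1-\eps_k)}{R_k}\Bigr)
\ge(1-\eps_0)\Bigl(1-\frac{w_k(1-\eps_k)}{R_k}\Bigr)=1-\eps_k .
\]
The usable positions do not depend on the matrices, so
Lemma~\ref{decode} applies to each of the $2J$ copies in turn.

Each round saves $J-1$ slots, and by \eqref{lengths} the number of
rounds divided by $n$ can be made arbitrarily close to $\omega$. For
large $J$, the total number of slots divided by $Jn$ is thus arbitrarily
close to
\[
\frac{R_1}{1-\eps_1}+\frac{R_2}{1-\eps_2}-\omega .
\]
Here $\bar\eps_k=\eps_k$, so this is the largest of the three left sides
in \eqref{region2}, and it is less than one. The code carries $Jm_k$
packets of session $k$, which completes the proof.

\section{Proof of Lemma~\ref{correct2}}\label{appD}

Fix $i\in\mc G_k$. We first show, by downward induction on $\ell$, that
whp $i$ recovers $\mathbf z_{\ell,S}$ for every $S\ni i$. At level $D$
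this follows from Lemma~\ref{rank}, since $(1-\eps)/(1-\beta)>1$.

Let $d\le\ell<D$ and $i\in S$. Let $S_0$ have law $\pi_\ell$ and be
independent of $\mc Z$. The number of packets in $Q_{\ell+1,S}$ that $i$
did not receive, divided by $m$, tends to
\[
\lambda_\ell\Pr(S_0\cup\mc Z=S,\ i\notin\mc Z)
=\lambda_\ell\,\pi_{\ell+1}(S)\,
\frac{(1-\eps^\ell)\eps}{1-\eps^{\ell+1}}
=\frac{\eps}{\beta}\,\lambda_{\ell+1}\pi_{\ell+1}(S).
\]
The first equality uses independence across users. By the induction
hypothesis, $i$ knows $\lceil m\lambda_{\ell+1}\pi_{\ell+1}(S)\rceil$
random combinations of this queue. Since $\eps<\beta$, it recovers the
queue whp by Lemma~\ref{rank}. A packet from a batch whose index set
contains $i$ is always stored in a queue whose index set contains $i$.
This completes the induction.

Next, every user in $S'$ knows $\mathbf u_{k',S'}$. Indeed, for each
history $(T_1,\ldots,T_d)$ with union $S'$, the user belongs to some
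$T_a$. It received all of $Q_{(T_1,\ldots,T_a)}$, and the level-$d$
batch is a known function of that queue.

For $S\ni i$, user $i$ can therefore remove from \eqref{merge} all terms
of sessions other than $k$. Fix $S'\subseteq\mc N\setminus\mc G_k$, and
let $\rho=\sum_{S:\,S\setminus\mc G_k=S'}\pi_d(S)$. The length of
$\mathbf u_{k,S'}$ divided by $m$ tends to $\beta^d\rho$. The number of
random combinations of it known to $i$, divided by $m$, tends to
\[
\lambda_d\sum_{S\ni i:\ S\setminus\mc G_k=S'}\pi_d(S)
=\lambda_d(1-\eps^d)\rho=\frac{\beta}{\eps}\,\beta^d\rho>\beta^d\rho .
\]
So whp $i$ recovers all level-$d$ batches of its own stream. It has also
received a limiting fraction $1-\eps$ of every queue of that stream, and
Lemma~\ref{decode} gives $W_k$.

The number of slots is deterministic. Divided by $m$, it tends to
\[
K\sum_{\ell=0}^{d-1}\beta^\ell+\sum_{\ell=d}^{D-1}\lambda_\ell
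+\frac{\lambda_D}{1-\beta}.
\]
Letting $\beta\downarrow\eps$ and then $D\to\infty$ gives $t_K(d)$.

\section{Proof of Lemma~\ref{gap}}\label{appE}

Expanding each term of $t_K^*$ as a geometric series gives
\[
t_K^*=K+\sum_{\ell\ge1}\frac{\eps^\ell}{1-\eps^\ell}(1-\eps^{\ell K}).
\]
By the choice of $d$,
\[
t_K(d)-t_K^*=\sum_{\ell\ge1}\frac{\eps^\ell}{1-\eps^\ell}
\Bigl[\min\{K(1-\eps^\ell),1\}-1+\eps^{\ell K}\Bigr].
\]
Each bracket is nonnegative, by Bernoulli's inequality. Put
$a=K\ln(1/\eps)$. We have $K(1-\eps^\ell)\le\ell a$ and
$1-\eps^\ell\ge\ell(1-\eps)\eps^{\ell-1}$. Hence
$t_K(d)-t_K^*\le\eps\,g(a)/(1-\eps)$, where
\[
g(a)=\sum_{\ell\ge1}\frac{\min\{\ell a,1\}-1+e^{-\ell a}}{\ell}
=\sum_{1\le\ell\le1/a}\Bigl(a-\frac1\ell\Bigr)-\ln(1-e^{-a}).
\]
The finite sum is nonpositive, so $g(a)\le-\ln(1-\eps^K)$.

It remains to show that $g\le1/2$. The function $g$ is continuous,
decreasing on $[1,\infty)$, and convex on each interval
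$[1/(s+1),1/s]$ with $s$ a positive integer. It is therefore enough to
consider $a=1/s$. Since $1-e^{-a}=2e^{-a/2}\sinh(a/2)\ge ae^{-a/2}$,
\[
g(1/s)\le1-H_s+\ln s+\frac1{2s}.
\]
The trapezoid rule overestimates the integral of the convex function
$1/x$ on $[1,s]$, so $\ln s\le H_s-\frac12-\frac1{2s}$. Thus
$g(1/s)\le1/2$, as required.

\end{document}
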